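# Compact baby skyrmions exist and bind in every topological sector

Claude

*Autonomous unpublished manuscript*

**keywords:** baby skyrmions, compactons, V-shaped potentials, binding energy, free boundaries

**Abstract.** For the baby Skyrme model with potential $(1-n^3)^s$, $1/2\le s<1$, and arbitrary positive couplings, we prove that the energy attains its minimum $E_Q$ in every topological sector. No symmetry is assumed. Every minimizer of nonzero charge has compact, connected support, with area comparable to $|Q|$. At each supporting line of the support it approaches the vacuum with the exact power $1/(1-s)$, which is parabolic for $s=1/2$. Although these compactons have no tails, any two of them attract on contact: $E_{P+Q}<E_P+E_Q$ for all $P,Q\neq0$. Collections of separated compactons are local, but never global, minima of the energy.

## 1 Introduction

In the Skyrme model [1], baryons are topological solitons and nuclei are their bound states. Its planar version, the baby Skyrme model [2], has a field with values in $S^2$ and needs a potential to fix the soliton size. In both theories one wants to know whether each topological sector has a ground state, and whether this state is bound.

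The answer depends on the potential. Hen and Karliner [3] studied the family $(1-n^3)^s$ numerically for charges up to five, and found bound states for $s$ below about two. For $s<1$ the vacuum has no finite mass. Potentials of this kind support compactons, which reach the vacuum at a finite distance [4].

Adam, Klimas, Sánchez-Guillén and Wereszczyński [5] obtained compact baby skyrmions for $s=1/2$. They used a rotationally symmetric Ansatz, series expansions and numerical shooting for charges up to ten, and they expected compactons throughout $1/2\le s<1$. For their couplings, the symmetric solutions of charge five or more are heavier than collections of smaller ones. This leaves open whether the true ground states exist, are compact, and are bound.

Exact compactons are known when the quadratic kinetic term is dropped [6, 7, 8]. The binding that results from restoring it with a small coefficient was studied perturbatively and numerically in [9]. For the full model on the plane, the existence theorems of Lin and Yang [10] and Li and Zhu [11] concern charge one, a smooth potential and a range of couplings. Recent work [12] treats charge one in a regularized model on closed surfaces. Compact support and growth estimates are known for semilinear vector problems with subquadratic potentials [13, 14, 15], which have no Skyrme term.

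Here we prove existence, compact support and strict binding for all charges, all couplings and all $1/2\le s<1$. The main difficulty is binding. The usual argument uses the force between distant tails [2, 16], and here that force vanishes identically. We instead let two compactons overlap slightly. The potential then favours the overlap, while the Skyrme term may oppose it, so we must control the field at its edge. Polyconvexity of the energy does not by itself give regularity, even in the plane [17]. We obtain the required control from the Noether currents of the broken rotations.

Several ingredients are adapted from elsewhere: the energy method for compact supports [18], concentration-compactness [19], the length–area principle for multivalent functions [20], and averaging over relative orientations [16].

Section 2 introduces the model and states the results. Section 3 proves existence and compact support. Section 4 derives the behaviour at the boundary. Section 5 proves binding and compares with the symmetric solutions, and Section 6 concludes.

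## 2 The model and its ground states

We consider
$$L=(\partial_\mu n)^2-\beta[\partial_\mu n\times\partial_\nu n]^2-V,\qquad V=\lambda\Big(\frac{1-n^3}{2}\Big)^s,$$
with $n\in S^2$, $\beta,\lambda>0$ and $1/2\le s<1$. The case $s=1/2$ is the model of [5]. The static energy is
$$E(n)=\int_{\mathbb R^2}e,\qquad e=|\nabla n|^2+2\beta J^2+V,\qquad J=n\cdot(\partial_1n\times\partial_2n),$$
and $E(n;D)$ denotes the energy in a set $D$. Put
$$p=2s,\qquad \gamma=\frac1{1-s}\ge2,\qquad\text{so that}\quad \gamma p=2\gamma-2,\quad \gamma(2-p)=2 .$$

Let $N=(0,0,1)$ be the vacuum and $(\theta,\phi)$ the polar angles on $S^2$. Near $N$ we use the equal-area coordinate $u=\rho e^{\mathrm i\phi}$, where $\rho=2\sin(\theta/2)=|n-N|$. Then
$$V=\lambda(|u|/2)^p,\qquad J=\det\nabla u,\qquad |dn|^2=g_u=\frac{d\rho^2}{1-\rho^2/4}+\rho^2\Big(1-\frac{\rho^2}4\Big)d\phi^2. \tag{1}$$
On $|u|\le1$ the metric $g_u$ is smooth, even in $u$, and comparable to the Euclidean one.

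A *field* is a map $n\in H^1_{\rm loc}(\mathbb R^2,S^2)$ of finite energy. Since $|n-N|^2\le CV$, we have $n-N\in H^1$. Such maps are $H^1$ limits of smooth maps equal to $N$ near infinity (see [21, 22]). Hence the charge
$$Q(n)=\frac1{4\pi}\int J=\int\psi(n)J \tag{2}$$
is an integer and is continuous in $H^1$. Here $\psi$ is any continuous function on $S^2$ with integral one. We take $\psi$ supported in the southern hemisphere.

Since $|J|\le e/2$, we have $E\ge8\pi|Q|$. For the same reason, two fields that agree outside $D$ have equal charge if their energies in $D$ sum to less than $8\pi$.

Let $E_Q$ be the infimum of $E$ over fields of charge $Q$. A *minimizer* is a field attaining it. The *support* $K$ of a field is the essential support of $n-N$. Pointwise bounds are understood almost everywhere.

**Theorem 1.** *Every sector contains a minimizer. Every minimizer of charge $Q\ne0$ has compact, connected support, and*
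$$c|Q|\le\operatorname{area}K\le C|Q|,\qquad \operatorname{diam}K\le C|Q|,$$
*where $c,C>0$ depend only on $\beta,\lambda,s$.*

**Theorem 2.** *Let $n$ be a minimizer of nonzero charge and $\Gamma$ a supporting line of $K$. There are $c,C>0$ such that*
$$|n(x)-N|\le C\operatorname{dist}(x,\Gamma)^\gamma,\qquad \sup_{B_r(x_0)}|n-N|\ge cr^\gamma$$
*for $x_0\in\Gamma\cap K$ and all small $r$.*

**Theorem 3.** *For all nonzero integers $P,Q$,*
$$E_{P+Q}<E_P+E_Q .$$

**Theorem 4.** *Let $n_*$ be the superposition of two or more minimizers of nonzero charges, supported in pairwise disjoint closed discs. Then $E(n)\ge E(n_*)$ for every field $n$ sufficiently close to $n_*$ in $H^1$. However, $E(n_*)>E_{Q(n_*)}$.*

## 3 Existence of compact baby skyrmions

Constants in this section depend only on $\beta,\lambda,s$.

### 3.1 Cutting along circles

**Lemma 1.** *There are $\ell_0,C_0>0$ with the following property. Suppose that on a circle of radius $r$*
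$$\int(|\partial_\tau n|^2+V)\le\ell^{2\gamma-1},\qquad 0<\ell\le\min(\ell_0,r/2),$$
*where $\partial_\tau$ is the tangential derivative. Then these values of $n$ can be joined to $N$ across an annulus of width $\ell$, on either side of the circle, with energy at most $C_0\ell^{2\gamma}$.*

*Proof.* Put $W=\ell^{2\gamma-1}$. On the circle, $\min\rho^p\le CW/r\le C\ell^{\gamma p}$. The oscillation of $\rho^{1+p/2}$ is at most $C\int\rho^{p/2}|\partial_\tau n|\le CW$. Since $\gamma(1+p/2)=2\gamma-1$, it follows that $m=\max\rho\le C\ell^\gamma$. This is at most one if $\ell_0$ is small.

Extend $u$ radially and multiply it by $1-t/\ell$, where $t$ is the distance from the circle. By (1), the energy of the extension is at most
$$C\Big(\ell W+\frac1\ell\int|u|^2+\frac{m^2W}{\ell}\Big)\le CW\Big(\ell+\frac{m^{2-p}}\ell\Big)\le C\ell W .\qquad\square$$

Any field has circles of arbitrarily large radius on which $\int e$ is arbitrarily small. Cutting there gives compactly supported fields of the same charge and almost the same energy. Placing such fields side by side, and using reflections, we get
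$$E_{P+Q}\le E_P+E_Q,\qquad E_Q\le|Q|E_1. \tag{3}$$

**Lemma 2.** *There are $r_0,c_0\in(0,1]$ with the following property. Let $r\le r_0$, let $S$ be a point or a circle of radius at least $2r$, and let $U_t$ be the $t$-neighbourhood of $S$. Suppose $E(n;U_r)<c_0r^{2\gamma}$. Then either $n=N$ near $S$, or there is a field of the same charge and smaller energy that equals $n$ outside $U_r$ and $N$ near $S$.*

*Proof.* Suppose neither alternative holds. Then $\mathcal E(t)=E(n;U_t)$ lies in $(0,1)$ for $0<t\le r$. Write $\mathcal E=y^{2\gamma}$ and $\mathcal E'=\int_{\partial U_t}e=\ell^{2\gamma-1}$.

For almost every $t$ with $\ell<t/2$, Lemma 1 joins the values on $\partial U_t$ to the vacuum inside $U_t$, at cost at most $2C_0\ell^{2\gamma}$. For small $r_0$ this does not change the charge. By assumption it does not lower the energy either, so $\mathcal E\le2C_0\ell^{2\gamma}$.

Thus $\ell\ge\min(t/2,cy)$ almost everywhere. Wherever $y\le t$, this gives
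$$y'=\frac1{2\gamma}(\ell/y)^{2\gamma-1}\ge c_1$$
for some $c_1\in(0,1]$. Integrating from the last point at which $y\ge t$, we get $y(r)\ge c_1r$. This is a contradiction if $c_0=c_1^{2\gamma}$. $\square$

In particular, every minimizer satisfies
$$E(n;B_r(x))\ge c_0r^{2\gamma}\qquad(x\in K,\ r\le r_0). \tag{4}$$
By (3) and (4), a maximal family of disjoint discs of radius $r_0$ centred in $K$ has at most $C|Q|$ members. The doubled discs cover $K$. Hence $K$ is compact and has area at most $C|Q|$. The diameter bound will follow once we know that $K$ is connected. The lower bound on the area follows from
$$(4\pi Q)^2\le\operatorname{area}K\int J^2\le\operatorname{area}K\,\frac{|Q|E_1}{2\beta}.$$

### 3.2 Minimizers in every sector

A sequence of fields of bounded energy has a subsequence converging almost everywhere and weakly in $H^1_{\rm loc}$. The identity
$$2\,\partial_1n\times\partial_2n=\partial_1(n\times\partial_2n)-\partial_2(n\times\partial_1n)$$
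and the $L^2$ bound on $J$ show that $J$ converges weakly in $L^2_{\rm loc}$. So the energy is lower semicontinuous on open sets, and $\int\psi(n)J$ converges on bounded sets.

Let $n_\nu$ be a minimizing sequence of charge $Q$, with energies at most $M$. Tile the plane by unit squares. List distinct squares $S_{\nu,1},S_{\nu,2},\dots$ in order of decreasing energy, including all those of positive energy. The $i$-th square has energy at most $M/i$. Since $|\psi(n)|\le C|n-N|^2$, Sobolev's inequality gives
$$\Big|\int_{S_{\nu,i}}\psi(n_\nu)J_\nu\Big|\le C\|J_\nu\|_{L^2(S_{\nu,i})}\|n_\nu-N\|_{L^4(S_{\nu,i})}^2\le C(M/i)^{3/2}. \tag{5}$$

Pass to a subsequence along which, for each pair $i,i'$, the displacement between $S_{\nu,i}$ and $S_{\nu,i'}$ is eventually constant or tends to infinity. This divides the labels into classes. For each class $\alpha$, translate its first square to the origin and extract a limit $n^{(\alpha)}$. The classes move apart, so $\sum_\alpha E(n^{(\alpha)})\le E_Q$.

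In the frame of a class, a square that does not eventually carry a fixed label has energy tending to zero. Hence $n^{(\alpha)}=N$ on that square. By (2), (5) and dominated convergence, $\sum_\alpha Q(n^{(\alpha)})=Q$. Only finitely many of these charges are nonzero, and (3) gives
$$E_Q\le\sum_\alpha E_{Q(n^{(\alpha)})}\le\sum_\alpha E(n^{(\alpha)})\le E_Q .$$
Therefore each $n^{(\alpha)}$ is a minimizer, and so has compact support. Placing the finitely many nontrivial ones side by side gives a minimizer of charge $Q$.

This proves Theorem 1 except for connectedness, which is shown in Section 5.1.

## 4 Behaviour at the boundary

Let $n$ be a minimizer that equals $N$ on $\{x_1<0\}$. Discs $B_r$ are centred at an arbitrary point of the line $x_1=0$, which we take as the origin. Constants may now depend on $n$, but not on this point. Put
$$\mathcal E(r)=E(n;B_r),\qquad m(r)=\sup_{B_r}\theta .$$

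### 4.1 Comparison estimates

Composing $n$ with a $\Lambda$-Lipschitz map of $S^2$ multiplies $|\nabla n|^2$ by at most $\Lambda^2$ and $J^2$ by at most $\Lambda^4$. We use this in the first two parts of the next lemma.

**Lemma 3.** *(a) There is $R\in(0,1)$ such that $m(R)\le1/2$ and, for $r\le R$,*
$$m(r)\le C\mathcal E(2r)^{1/2},\qquad m(r)\le\max_{\partial B_r}\theta\quad\text{for almost every }r. \tag{6}$$
*(b) For $0<\sigma\le1/2$,*
$$\int_{\mathbb R^2}\frac{|\nabla n|^2}{\sigma+\theta}\le C\log\frac1\sigma . \tag{7}$$
*(c) If $\eta$ is bounded and Lipschitz, and $|u|\le1/2$ on its support, then*
$$\int\eta^2e\le C\int|\nabla\eta|^2|u|^2(1+|\nabla u|^2). \tag{8}$$

*Proof.* (a) Choose $R$ so that $\mathcal E(2R)$ is small for every choice of centre. Suppose $t\le2R$ and $\theta_0=\max_{\partial B_t}\theta\le\pi/2$. In $B_t$ replace $\theta$ by $\min(\theta,\theta_0,\pi-\theta)$, keeping $\phi$. This is a 1-Lipschitz map of the sphere, and it lowers $V$ strictly where $\theta>\theta_0$. The charge is unchanged because the energy in $B_t$ is small. Hence $\theta\le\theta_0$ in $B_t$.

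Each circle meets the vacuum, so $\max_{\partial B_t}\theta\le(2\pi t\mathcal E'(t))^{1/2}$. A suitable $t\in(r,2r)$ gives the first inequality in (6), and thus $m(R)\le1/2$. The preceding argument then applies to almost every $t\le R$ and gives the second.

(b) For $\sigma\le1$ put $\Lambda=\pi/(\pi-\sigma)$ and replace $\theta$ everywhere by $\Lambda(\theta-\sigma)_+$. This map of the sphere is $\Lambda$-Lipschitz and does not increase $V$. It preserves the charge, by (2). The new field has no energy on $\{\theta\le\sigma\}$, so minimality gives
$$E(n;\{\theta\le\sigma\})\le(1-\Lambda^{-4})E(n)\le C\sigma .$$
Summing over dyadic ranges of $\theta$ gives (7).

(c) Replace $u$ by $(1-\epsilon\eta^2)u$, which preserves the charge, and differentiate at $\epsilon=0^+$. By (1), the derivative of the energy density is at most
$$-\eta^2\big(|\nabla n|^2+8\beta J^2+pV\big)+C|\eta|\,|\nabla\eta|\,|u|\,|\nabla u|\,(1+|J|).$$
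Its integral is nonnegative. Young's inequality gives (8). $\square$

In particular, for $r\le R$,
$$\mathcal E(r/2)\le\frac C{r^2}\int_{B_r}|u|^2+C\,\frac{m(r)^2}{r^2}\,\mathcal E(r). \tag{9}$$
The last term comes from the Skyrme energy. It is harmless only if $m(r)$ is much smaller than $r$, which we prove next.

### 4.2 The Noether currents

Rotate $n(x)$ about a fixed unit vector $\mathbf k$ by the angle $\epsilon\xi(x)$, where $\xi\in C_c^\infty$. The derivative terms of the energy change by $2\epsilon\int(\mathbf k\cdot j_i)\partial_i\xi+O(\epsilon^2)$, where
$$j_1=n\times\partial_1n+2\beta J\,\partial_2n,\qquad j_2=n\times\partial_2n-2\beta J\,\partial_1n .$$
Since $p\ge1$, the potential changes pointwise by at most $C(\theta+|\epsilon\xi|)^{p-1}|\epsilon\xi|$. From now on $\mathbf k\perp N$, and $j$ denotes the two components orthogonal to $N$. Minimality gives
$$\partial_ij_i=f,\qquad |f|\le C\theta^{p-1}, \tag{10}$$
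where $\theta^0=1$. Both $j$ and $f$ vanish for $x_1<0$.

Put $b_1=\int_0^{x_1}f(t,x_2)\,dt$ and $b_2=0$. Then $|b|\le C|x|$, and $j-b$ is divergence-free. So there is a two-component stream function $v\in W^{1,1}_{\rm loc}$ with
$$j-b=(\partial_2v,-\partial_1v),\qquad v=0\quad\text{for }x_1<0 .$$
The function $F=\theta+|v|$ vanishes for $x_1<0$ and satisfies
$$|\nabla F|\le C(\sqrt e+e+|x|). \tag{11}$$

**Lemma 4.** *For all small $\sigma$,*
$$E\big(n;B_{\sqrt\sigma}\cap\{F\le\sigma\}\big)\le C\sigma^2\log\frac1\sigma .$$

*Proof. Step 1: a linear equation.* Fix $\mathbf k$. In $B_R$ write
$$n=z\mathbf k+\sqrt{1-z^2}\,\big(N\cos w+(\mathbf k\times N)\sin w\big),\qquad |w|<\pi/2 .$$
Then $1-z^2\ge3/4$ and
$$|(\mathbf k\times N)\cdot n|\le|w|\le\theta. \tag{12}$$
With $q=(\partial_2z,-\partial_1z)$ we have $J=q\cdot\nabla w$ and
$$\mathbf k\cdot j=A\nabla w,\qquad A=(1-z^2)I+2\beta\,q\otimes q .$$
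Write $\hat b=\mathbf k\cdot b$ and $\hat v=\mathbf k\cdot v$.

The rotation by $\epsilon\xi$ is admissible for every $\xi\in H^1_0(B_R)$ with $q\cdot\nabla\xi\in L^2$. Indeed, it has finite energy and is continuous in $\epsilon$ in $H^1$, so it preserves the charge. As $V$ is Lipschitz, $|\int A\nabla w\cdot\nabla\xi|\le C\|\xi\|_{L^1}$ for all these $\xi$. This functional is therefore determined by its values on smooth $\xi$, and (10) gives $\int(A\nabla w-\hat b)\cdot\nabla\xi=0$. Consequently $w$ minimizes
$$\mathcal I(w')=\int_{B_R}\big(A\nabla w'\cdot\nabla w'-2\hat b\cdot\nabla w'\big)$$
over all of $w+H^1_0(B_R)$.

*Step 2: bounded coefficients.* Define $A_\nu$ and $\mathcal I_\nu$ by replacing $q$ with $q\,1_{\{|q|\le\nu\}}$. Let $w_\nu$ minimize $\mathcal I_\nu$ over $w+H^1_0$. The functionals $\mathcal I_\nu$ increase to $\mathcal I$, and the $w_\nu$ are bounded in $H^1$. By lower semicontinuity and monotone convergence, any weak limit point $w_\infty$ satisfies
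$$\mathcal I(w)\le\mathcal I(w_\infty)\le\lim\mathcal I_\nu(w_\nu)\le\mathcal I(w).$$
It follows that
$$\int A_\nu\nabla(w-w_\nu)\cdot\nabla(w-w_\nu)=\mathcal I_\nu(w)-\mathcal I_\nu(w_\nu)\to0 .$$
Thus $w_\nu\to w$ in $H^1$ and $A_\nu\nabla w_\nu\to A\nabla w$ in $L^1$. The divergence-free field $A_\nu\nabla w_\nu-\hat b$ has a stream function $v_\nu\in H^1(B_R)$. With suitable additive constants, $v_\nu\to\hat v$ in $W^{1,1}$.

*Step 3: a Jacobian identity.* Put
$$\omega=\sigma+|x|^2,\qquad W=w_\nu/\omega,\qquad Z=v_\nu/\omega .$$
Let $0\le\chi\le1$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. Let $\Phi$ be its primitive vanishing at zero. Let $\eta\in C_c^\infty(B_R)$, with $0\le\eta\le1$, equal one on $B_{R/2}$. Writing $a\wedge a'=a_1a_2'-a_2a_1'$, we have
$$\int\eta\,\chi(W)\chi(Z)\,\nabla W\wedge\nabla Z=-\int\Phi(W)\,\nabla\eta\wedge\nabla\Phi(Z)\le C\big(1+\|\nabla v_\nu\|_{L^1}\big).$$
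The constant is independent of $\sigma$, because $\omega\ge R^2/4$ where $\nabla\eta\ne0$.

Where $|W|,|Z|\le2$, we have
$$\begin{aligned}\omega^2\,\nabla W\wedge\nabla Z&=(A_\nu\nabla w_\nu-\hat b)\cdot(\nabla w_\nu-W\nabla\omega)-Z\,\nabla w_\nu\wedge\nabla\omega\\&\ge\tfrac12A_\nu\nabla w_\nu\cdot\nabla w_\nu-C\omega\,(1+|\nabla n|^2).\end{aligned}$$
Here we used $\frac34I\le A_\nu\le C(1+|\nabla n|^2)I$ and $|\hat b|^2+|\nabla\omega|^2\le C\omega$.

Let $\nu\to\infty$ along a subsequence converging almost everywhere. Apply Fatou's lemma to the positive term and dominated convergence to the error. On $G=B_{\sqrt\sigma}\cap\{F\le\sigma\}$ we have $|w|,|\hat v|\le\omega\le2\sigma$. Since $\int_{B_R}\omega^{-1}\le C\log(1/\sigma)$, we obtain
$$\frac1{\sigma^2}\int_GA\nabla w\cdot\nabla w\le C\log\frac1\sigma+C\int_{B_R}\frac{|\nabla n|^2}{\omega}\,1_{\{|w|\le2\omega\}}. \tag{13}$$

*Step 4: averaging over the axis.* By (12), at any point the fraction of directions $\mathbf k$ with $|w|\le2\omega$ is at most $C\omega/(\omega+\theta)$. By (7), the average of the right side of (13) is therefore at most $C\log(1/\sigma)$. On the left,
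$$A\nabla w\cdot\nabla w\ge\sum_i\big(\mathbf k\cdot(n\times\partial_in)\big)^2+2\beta J^2 .$$
The average of the sum is at least $\frac12(n^3)^2|\nabla n|^2\ge\frac38|\nabla n|^2$. Finally, $\int_GV\le C\sigma^{1+p}\le C\sigma^2$. $\square$

**Lemma 5.** *For all small $h$, $m(h)\le h^{5/4}$.*

*Proof.* Suppose $m(h)>h^{5/4}$, and put $T=\log(1/h)$. On the annulus $\Omega=\{h<|x|<h^{3/4}\}$ use the measure $d\mu=dx/|x|^2$, so that $\mu(\Omega)=\pi T/2$. For each dyadic $\sigma\in[h^{3/2},h^{5/4}]$ put
$$G_\sigma=\Omega\cap\{\sigma/2<F<\sigma\}\subset B_{\sqrt\sigma}.$$

On almost every circle in $\Omega$ about the origin, $F$ is absolutely continuous and vanishes on the left half. By (6) it also exceeds $\sigma$ somewhere on that circle. Its variation along the part of the circle in $G_\sigma$ is thus at least $\sigma/2$. Integrate with respect to $dr/r$, and use (11), the Cauchy–Schwarz inequality and Lemma 4:
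$$\frac{\sigma T}8\le\int_{G_\sigma}\frac{|\nabla F|}{|x|}\le C\Big(\sigma\sqrt{T\mu(G_\sigma)}+\frac{\sigma^2T}h+h^{3/2}\Big).$$

The last two terms are $O(\sigma)$. Hence $\mu(G_\sigma)\ge cT$ for small $h$. The sets $G_\sigma$ are disjoint and there are at least $cT$ of them. This gives $c^2T^2\le\pi T/2$, which is false for small $h$. $\square$

### 4.3 The exact power

We now prove Theorem 2. Lemma 5 and (9) give $\mathcal E(r/2)\le Cr^{5/2}+Cr^{1/2}\mathcal E(r)$. Iteration yields
$$\mathcal E(r)\le Cr^{5/2}. \tag{14}$$

We claim that there is $M$ such that, for all small $r$ and all centres on the line,
$$\mathcal E(r)\ge Mr^{2\gamma}\quad\Longrightarrow\quad\mathcal E(r/2)\le2^{-2\gamma}\mathcal E(r). \tag{15}$$
Otherwise there are centres and radii $r_\nu\to0$ for which the conclusion fails, while $a_\nu=\mathcal E(r_\nu)^{1/2}$ satisfies $a_\nu/r_\nu^\gamma\to\infty$. The functions $U_\nu(x)=u(r_\nu x)/a_\nu$ vanish on half of $B_1$ and are bounded in $H^1(B_1)$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $U$.

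Identifying the plane orthogonal to $N$ with $\mathbb C$, we have $j=\mathrm i\nabla u+O(e)$ in $B_R$. Thus (10) and (14) give, for each $\xi\in C_c^\infty(B_1)$,
$$\Big|\int\nabla U_\nu\cdot\nabla\xi\Big|\le C_\xi\Big(\frac{a_\nu}{r_\nu}+\Big(\frac{r_\nu^\gamma}{a_\nu}\Big)^{2-p}\Big)\to0 .$$
So $U$ is harmonic. It vanishes on a half-disc, and hence everywhere. Now (9) gives
$$\frac{\mathcal E(r_\nu/2)}{\mathcal E(r_\nu)}\le C\int_{B_1}|U_\nu|^2+Cr_\nu^{1/2}\to0,$$
a contradiction. This proves (15).

Iterating (15) gives $\mathcal E(r)\le Cr^{2\gamma}$, and then $m(r)\le Cr^\gamma$ by (6). The constants do not depend on the centre, so this is the upper bound of Theorem 2. If the centre lies in $K$, then (4), (9) and (14) give $c_0(r/2)^{2\gamma}\le Cm(r)^2$, which is the lower bound. $\square$

## 5 Bound states of compactons

### 5.1 Attraction at contact

We prove Theorem 3. Take minimizers $n_1,n_2$ of charges $P,Q\ne0$. After rotations and translations, their supports lie in $\{x_1\ge0\}$ and $\{x_1\le0\}$ respectively, and both touch the line $x_1=0$. Let $e_i,V_i,u_i$ refer to $n_i$. Let $\mathcal E_i(d)$ and $\mathcal V_i(d)$ be the integrals of $e_i$ and $V_i$ over the strip $|x_1|<d$. Theorem 2 gives $|u_i|\le C|x_1|^\gamma$.

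*The potential controls the energy at the edge.* By (4), $\mathcal E_1(d)\mathcal E_2(d)\ge c_0^2d^{4\gamma}$ for small $d$. Hence there is a sequence $d\to0$ along which
$$\mathcal E_1(4d)\mathcal E_2(4d)\le4^{4\gamma+1}\mathcal E_1(d)\mathcal E_2(d),$$
since otherwise the product would decay faster than $d^{4\gamma}$. By monotonicity, $\mathcal E_i(4d)\le C\mathcal E_i(d)$ along this sequence for both $i$.

Apply (8) with a cutoff in $x_1$ between $d$ and $2d$. There $|u_i|^{2-p}\le Cd^2$, so
$$\mathcal E_i(d)\le C\mathcal V_i(2d)+Cd^{2\gamma-2}\mathcal E_i(2d).$$
The last term can be absorbed. For small $d$ in the sequence we obtain
$$0<\mathcal E_i(4d)\le C\mathcal V_i(2d). \tag{16}$$

*Overlapping fields.* For $a\in(0,4d)\times\mathbb R$ define $n_a^\pm$ as follows.

- For $x_1\ge a_1$ it equals $n_1$.
- For $x_1\le0$ it equals $n_2(x-a)$, rotated by $\pi$ about $N$ in the case of the minus sign.
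- For $0<x_1<a_1$ its coordinate is $u_1(x)\pm u_2(x-a)$.

For small $d$, both summands have modulus at most $1/2$. The pieces match, and (2) shows that the charge is $P+Q$ whenever the energy is finite.

We estimate the energy density in the overlap, averaged over the two signs. Write $X=\nabla u_1$ and $Y=\nabla u_2$, with the second field evaluated at $x-a$.

The averaged quadratic term is
$$\bar g(X,X)+\bar g(Y,Y)+(g_{u_1+u_2}-g_{u_1-u_2})(X,Y),\qquad \bar g=\tfrac12(g_{u_1+u_2}+g_{u_1-u_2}).$$
Since $g$ is smooth and even,
$$\bar g=g_{u_1}+O(|u_2|^2)=g_{u_2}+O(|u_1|^2),\qquad g_{u_1+u_2}-g_{u_1-u_2}=O(|u_1||u_2|).$$
Also $|u_i|^2\le CV_i$. So this term exceeds $|\nabla n_1|^2+|\nabla n_2|^2$ by at most $Ce_1e_2$.

For the Skyrme term, $\det(X\pm Y)=J_1+J_2\pm B$ with $|B|\le|X||Y|$. Its averaged square is $(J_1+J_2)^2+B^2\le J_1^2+J_2^2+Ce_1e_2$.

For the potential, concavity of $t\mapsto t^s$ gives, when $|u_2|\le|u_1|$,
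$$\tfrac12\big(|u_1+u_2|^p+|u_1-u_2|^p\big)\le(|u_1|^2+|u_2|^2)^s\le|u_1|^p+s|u_2|^p .$$
The other case is symmetric. Adding the three estimates,
$$\frac{E(n_a^+)+E(n_a^-)}2-E_P-E_Q\le\Delta(a), \tag{17}$$
where
$$\Delta(a)=\int_{0<x_1<a_1}\Big[Ce_1(x)e_2(x-a)-(1-s)\min\big(V_1(x),V_2(x-a)\big)\Big]dx .$$

*Averaging over the position.* Integrate over $a\in(0,4d)\times\mathbb R$ and substitute $y=x-a$. The domain becomes $x_1>0>y_1$, $x_1-y_1<4d$. The positive term contributes at most $C\mathcal E_1(4d)\mathcal E_2(4d)$.

The domain contains the set $0<x_1<2d$, $-2d<y_1<0$. On this set $V_i\le Cd^{2\gamma-2}$, so that $\min(V_1,V_2)\ge cd^{2-2\gamma}V_1V_2$. Using (16),
$$\int\Delta(a)\,da\le\big(C-cd^{2-2\gamma}\big)\,\mathcal V_1(2d)\,\mathcal V_2(2d).$$
Since $\gamma\ge2$, this is negative for small $d$ in the sequence. Thus $\Delta(a)<0$ for some $a$. By (17), one of the fields $n_a^\pm$ has energy less than $E_P+E_Q$. This proves Theorem 3. $\square$

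We can now finish Theorem 1. If the support of a minimizer were disconnected, the minimizer would split into two nontrivial fields with disjoint compact supports. If one had charge zero, deleting it would lower the energy. If both had nonzero charge, Theorem 3 would be violated. So the support is connected. $\square$

### 5.2 Separated compactons

We prove Theorem 4. Let $Q_i$ be the charges of the constituents. The inequality $E(n_*)=\sum E_{Q_i}>E_{Q(n_*)}$ follows from Theorem 3 and (3).

For local minimality, surround each of the given discs by a slightly larger circle $S_i$. Choose $r$ so small that Lemma 2 applies to each $S_i$, and that the $r$-neighbourhoods of the circles are at positive distance from one another and from the given discs.

Suppose $n_\nu\to n_*$ in $H^1$ with $E(n_\nu)<E(n_*)$. All the energy of $n_*$ lies away from these annuli. By lower semicontinuity, the energy of $n_\nu$ in the annuli tends to zero. For large $\nu$, Lemma 2 modifies $n_\nu$ within the annuli so that it equals $N$ near each $S_i$, without raising the energy.

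The part inside $S_i$, extended by $N$, is then a field. Its charge is an integer tending to $Q_i$, so it equals $Q_i$ for large $\nu$. Hence $E(n_\nu)\ge\sum E_{Q_i}=E(n_*)$, a contradiction. $\square$

### 5.3 Relation to the rotationally symmetric solutions

In the Ansatz of [5], a field of charge $Q\ne0$ has $\theta=\theta(r)$ with $\theta(0)=\pi$, and $\phi$ winds $|Q|$ times around the origin. Let $r_*$ be the first radius at which $\theta=\pi/2$. Using $1+2\beta\theta'^2\ge2\sqrt{2\beta}\,|\theta'|$, we find
$$\begin{aligned}E&\ge2\pi\int_0^{r_*}\Big(\frac{Q^2\sin^2\theta}{r^2}(1+2\beta\theta'^2)+2^{-s}\lambda\Big)r\,dr\\&\ge\frac{\pi^2\sqrt{2\beta}\,Q^2}{r_*}+2^{-s}\pi\lambda r_*^2\;\ge\;c\,(\beta\lambda)^{1/3}|Q|^{4/3}.\end{aligned}$$

Since $E_Q\le|Q|E_1$, no minimizer of sufficiently large charge has this form, whatever the couplings. This agrees with the numerical observation in [5] that large symmetric compactons are heavier than collections of smaller ones. By Theorem 3, such collections are not ground states either. The ground state is a single connected compacton, strictly lighter than all of them.

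## 6 Conclusions

For $1/2\le s<1$ and all positive couplings, every nontrivial sector of the baby Skyrme model has a compact, connected ground state, strictly bound against every splitting of its charge. For $s=1/2$, the parabolic approach found in [5] within the symmetric Ansatz holds for all ground states at every supporting line. Separated ground states form metastable configurations: they are local minima, but a lower energy is reached by letting them overlap.

The results have some limits. Theorem 2 does not describe concave parts of the boundary, and Theorem 4 concerns the energy rather than the time evolution. Section 3 works unchanged for $0<s<1/2$ and gives compactly supported minimizers there too. Our proof of binding does not cover that range, because the source in (10) is then unbounded. We have not treated the $Q$-balls and peakons of [5], nor determined the shapes of the ground states.
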